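\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\AGM}{\operatorname{AGM}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal minibands and critical currents for prescribed minigaps in (1D) superlattices of arbitrary cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Negative differential resistance (NDR) with a high critical current requires a superlattice with both large minigaps and wide minibands. The best compromise between these demands is determined exactly. The period and lower bounds on any finite number of minigaps are prescribed, while the potential, the transverse geometry and the number of coupled subbands are left free. It is proved that a single structure, the one-dimensional finite-gap potential with exactly the prescribed minigaps, maximizes the width and the top group velocity of every miniband. Among single-valley minibands it also maximizes the relaxation-time current at every field, doping level and temperature. For the lowest miniband the result is a sharp arithmetic--geometric mean inequality between width, minigap and period. An explicit distribution of slip planes is given for which a $\delta$-doped superlattice cut by the \textit{atomic saw} approaches the optimum in the thin-layer limit.
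\end{abstract}

\maketitle

\section{Introduction}

The current in a superlattice miniband reaches a critical value and then falls as the field grows \cite{ET,Wacker}. This NDR survives only if the minigaps are large enough to keep the electrons in their miniband. Large minigaps, however, flatten the minibands and lower the current. Ferrus \textit{et al.} \cite{Ferrus} addressed this design problem for GaAs $\delta$-doped superlattices sheared periodically by dislocations. They followed the minigaps as functions of the sample parameters in order to locate structures suited to NDR with high critical current. A study of one family of samples leaves open how good a structure can be in principle.

The sharp general upper bounds known to me compare a crystal with the empty lattice. In units $\hbar=2m_0=1$, band $n$ of a strictly one-dimensional potential of period $d$ has width at most $(2n-1)\pi^2/d^2$ \cite{Moser,GT}. Geller and Vignale \cite{GV} showed that its group velocity never exceeds the empty-lattice value. The bound on the lowest band holds in any dimension \cite{KS}. These limits are reached only when the minigaps close, which is the case of no use for NDR.

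Conformal mapping gives further estimates involving gaps, bands and effective masses for scalar potentials \cite{KK}, and estimates of gaps for matrix potentials \cite{CK}. Bands and gaps have also been optimized under constraints on the size of the potential \cite{AS,PS,KO}. In particular, Paul and Sutherland \cite{PS} met the one-gap elliptic potential when extremizing a gap at fixed variance.

Here the minigaps themselves are the constraint, and the optimum is found over all structures of a given period. This includes structures which, like those of Ref.~\cite{Ferrus}, mix many subbands and cannot be reduced to a one-dimensional equation. Section~\ref{s:model} describes the model and Sec.~\ref{s:result} states the optimum. Sections~\ref{s:velocity}--\ref{s:proof} contain the proof, and Sec.~\ref{s:saw} returns to the atomic saw.

\section{Model}\label{s:model}

\subsection{Band structure}

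Let $m_0$ be the lightest effective mass in the sample. Put $\hbar=2m_0=1$ and $L=\pi/d$. A \textit{structure of period $d$} is a Hamiltonian $H$, in any number of dimensions, with energy form
\begin{equation}
\int\Big(\beta\,|(-i\nabla-\mathbf A)\psi|^2+V|\psi|^2\Big)\,d\mathbf r .
\end{equation}
Here $V$ and $\mathbf A$ are real and bounded, and the inverse mass ratio satisfies $0<\inf\beta\le\beta\le1$. The sample and the coefficients are invariant under a translation by $d$ along $x$, possibly combined with a transverse translation (the slip). The cell $0<x<d$ is bounded, with hard-wall or periodic conditions in the transverse directions. A fixed transverse wave vector can be absorbed in $\mathbf A$. Since $V$ is arbitrary, it may be the self-consistent potential of any doping profile.

Writing $\psi=e^{ikx}u$ with $u$ invariant gives operators $H(k)$ with forms
\begin{equation}\label{form}
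q_k[u]=q_0[u]+2k\,p[u]+k^2\!\int\beta|u|^2,
\end{equation}
where $p[u]$ is real. They have compact resolvent and form an analytic family for $k\in\mathbb C$ \cite{Kato}. Moreover $H(k+2L)$ is unitarily equivalent to $H(k)$. For real $k$ the eigenvalues $E_1(k)\le E_2(k)\le\cdots$ are continuous and piecewise analytic on the Brillouin zone, a circle of length $2L$. The miniband widths and the minigaps are
\begin{align}
W_n&=\max E_n-\min E_n,\\
g_n&=\max\{0,\ \min E_{n+1}-\max E_n\}.
\end{align}
Minibands are allowed to overlap.

Miniband $n$ is called \textit{single-valley} if, for some $k_0$, the function
\begin{equation}
\eps_n(t)=E_n(k_0+t)-E_n(k_0)
\end{equation}
is even and is nondecreasing on $[0,L]$. Its velocity is then written $v_n=\eps_n'$. Every band of a Hill operator $-d^2/dx^2+V(x)$ is single-valley. This can fail in more general periodic media \cite{EKW}.

\subsection{Current}

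Transport in miniband $n$ is described by the usual Boltzmann equation with a relaxation time $\tau$ \cite{ET,LT,Wacker}. In a field $F$, with $\gamma=eF\tau/\hbar>0$, the occupation $f$ is the periodic solution of
\begin{equation}\label{boltz}
\gamma f'=f_0-f,\qquad f_0(k)=\Phi\big(E_n(k)-\mu\big).
\end{equation}
The function $\Phi$ is only required to be nonincreasing. It may be the Fermi function at any temperature, including zero, or its integral over a free motion along the wires. The population and the particle current are
\begin{equation}
\mathcal N=\oint f_0\,\frac{dk}{2\pi},\qquad
J_n(\gamma)=\oint E_n'\,f\,\frac{dk}{2\pi}.
\end{equation}
As $\gamma\to\infty$, $f$ tends to a constant and $J_n\to0$, which produces the NDR. The critical current is $\sup_\gamma J_n(\gamma)$.

\section{Optimized band structure}\label{s:result}

Let $G_1,G_2,\ldots\ge0$ be the required minigaps, only finitely many of them nonzero. Garnett and Trubowitz \cite{GT} proved that every nonnegative square-summable sequence is the sequence of gap widths of a Hill operator of period $d$, whose spectrum is unique up to a shift. Let
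\begin{equation}
H^*=-d^2/dx^2+V^*(x)
\end{equation}
have gap widths exactly $G_l$. This finite-gap potential is smooth \cite{Hoch}, and its dispersion is given by Eq.~(\ref{kappa}) below. Quantities belonging to $H^*$ carry a star.

\begin{theorem}\label{main}
Let $H$ be any structure of period $d$ with $g_l\ge G_l$ for all $l$. The following hold for every $n$.

(a) $W_n\le W_n^*$. If equality holds for one $n$, then $g_l=G_l$ for all $l$, and $H$ has the spectrum of $H^*$ up to a shift.

(b) For every $u\ge0$, the part of the Brillouin zone where $|E_n'|>u$ has measure at most that of the part where $|{E_n^*}'|>u$.

(c) If miniband $n$ is single-valley, then $v_n(t)\le v_n^*(t)$ at every $t\in(0,L)$ where $v_n$ exists.

(d) If miniband $n$ is single-valley, then for the same $\Phi$ and the same population of that miniband,
\begin{equation}
J_n(\gamma)\le J_n^*(\gamma)\qquad\text{for all }\gamma>0 .
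\end{equation}
In particular $H^*$ has the highest critical current.
\end{theorem}

Since $H^*$ is itself admissible, none of these bounds can be improved. When all $G_l$ vanish, (a) and (c) extend the empty-lattice bounds to arbitrary cross section. As soon as one $G_l$ is positive, the bounds (a) and (c) are strictly lower for every $n$, by Lemma~\ref{slits} below.

\begin{corollary}\label{agm}
Every structure of period $d$ satisfies
\begin{equation}\label{agmeq}
\AGM\Big(\sqrt{W_1},\sqrt{W_1+g_1}\Big)\le\frac{\pi\hbar}{d\sqrt{2m_0}},
\end{equation}
where $\AGM$ is the arithmetic--geometric mean. Equality is attained for every value of $g_1$.
\end{corollary}

\begin{pf}
Take $G=(g_1,0,0,\ldots)$. Let $K(m)$ be the complete elliptic integral and $\alpha=2K(m)/d$. The Lam\'e potential
\begin{equation}\label{lame}
V^*(x)=2m\alpha^2\,\mathrm{sn}^2(\alpha x\,|\,m)
\end{equation}
has spectrum $\alpha^2\big([m,1]\cup[1+m,\infty)\big)$ \cite{Hoch}. Choose $m\in[0,1)$ with $m\alpha^2=g_1$. Then $W_1^*=(1-m)\alpha^2$. Gauss's formula $\AGM(\sqrt{1-m},1)=\pi/(2K(m))$ gives equality in (\ref{agmeq}) for $H^*$. The left side increases with $W_1$, so Theorem~\ref{main}(a) gives the inequality.
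\end{pf}

Since $2K(m)=\ln[16/(1-m)]+o(1)$ as $m\to1$, one has $W_1^*\sim16\,g_1e^{-d\sqrt{g_1}}$ for large $d\sqrt{g_1}$. For GaAs ($m_0=0.067\,m_e$) with $d=20$~nm and $g_1=100$~meV, Eq.~(\ref{agmeq}) limits $W_1$ to about $0.36$~meV. The empty-lattice bound is $14$~meV.

The next bound needs neither a single valley nor a model of scattering.

\begin{corollary}\label{anyf}
In Theorem~\ref{main}, let $E_n$ be even in $k$, as it is when $\mathbf A=0$. For any occupation $0\le f\le1$, the current in miniband $n$ is at most the largest current that miniband $n$ of $H^*$ can carry with the same population. In particular the electric current, spin included, is at most $(2e/h)W_n^*$.
\end{corollary}

\begin{pf}
For every real $u$,
\[
\oint E_n'f\,dk\le u\oint f\,dk+\oint(E_n'-u)_+\,dk .
\]
Both $E_n'$ and ${E_n^*}'$ are odd, so by (b) the last integral can only grow when $E_n$ is replaced by $E_n^*$. For $H^*$ there is equality when $f$ is the indicator of $\{{E_n^*}'>u\}$, and $u$ can be chosen to match the population. The resulting integral is at most $\oint({E_n^*}')_+dk=W_n^*$.
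\end{pf}

\section{Allowed energies and group velocity}\label{s:velocity}

Consider a set
\[
S=[a_1,b_1]\cup\cdots\cup[a_r,b_r]\cup[a_{r+1},\infty)
\]
with $0=a_1<b_1<a_2<\cdots<a_{r+1}$. For $\im E\ge0$ define
\begin{equation}\label{kappa}
\kappa(E)=\int_0^E\prod_{j=1}^r\frac{z-c_j}{\sqrt{(z-b_j)(z-a_{j+1})}}\;\frac{dz}{2\sqrt z}.
\end{equation}
The roots are positive for large positive $z$. The points $c_j\in(b_j,a_{j+1})$ are fixed by requiring the integral over each gap to vanish. The following facts are standard \cite{MO,EY}.

(K1) $\kappa$ maps the upper half-plane conformally onto a \textit{comb}: the first quadrant minus $r$ vertical slits standing on the real axis. The negative half-line goes to the imaginary axis, each gap to the two sides of a slit, and $S$ to the real axis. Inside $S$ one has $\rho:=\kappa'>0$. Every such comb comes from exactly one $S$.

(K2) $\re\kappa'>0$ in the upper half-plane. Near infinity $\kappa=\sqrt E+O(E^{-1/2})$ is an odd Laurent series in $\sqrt E$ with real coefficients. The inverse map is therefore $\cE(\kappa)=\kappa^2+\text{const}+O(\kappa^{-2})$, with a real constant.

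(K3) The Martin function $M=\im\kappa$, extended by $M(\bar E)=M(E)$, is continuous on $\mathbb C$. It vanishes on $S$ and is positive and harmonic elsewhere.

(K4) If $S$ is the spectrum of a Hill operator of period $d$, then $\kappa$ is the extended-zone wave vector. Band $n$ corresponds to $[(n-1)L,nL]$. Gap $l$ corresponds to a slit of height $h_l$ at $lL$, with $h_l=0$ if the gap is closed.

For a Hill operator the speed at energy $E$ is thus $1/\rho(E)$. The first step is to show that no structure with the same allowed energies is faster. The argument combines the complex wave vectors of Combes and Thomas \cite{CT} with the maximum principle. Its conclusion is analogous to Bernstein's inequality on several intervals \cite{Totik}.

\begin{lemma}\label{speed}
If the spectrum of a structure lies in $S$, then $k\mapsto\kappa(E_n(k))$ is Lipschitz with constant $1$ for every $n$.
\end{lemma}

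\begin{pf}
Let $\Gamma$ be the closed set of pairs $(k,E)$ such that $\im k\ge0$ and $E$ is an eigenvalue of $H(k)$, with $\re k$ taken modulo $2L$. We show that
\begin{equation}\label{MleK}
M(E)\le\im k\qquad\text{on }\Gamma .
\end{equation}

Let $(k,E)\in\Gamma$ have normalized eigenvector $u$. The polynomial $t\mapsto q_t[u]$ is nonnegative for real $t$. By (\ref{form}) it equals $B(t-t_0)^2+R$ with $t_0$ real, $0<B\le1$ and $R\ge0$. Hence $E=B(k-t_0)^2+R$. The quantity $2(\im\sqrt E)^2=|E|-\re E$ does not increase when $R\ge0$ is added to $E$. Therefore
\begin{equation}\label{parabola}
|\im\sqrt E|\le\im k .
\end{equation}

Suppose that $D=M(E)-\im k$ takes a value $\delta>0$ on $\Gamma$. By (K2), $M(E)-|\im\sqrt E|\to0$ as $|E|\to\infty$. By (\ref{parabola}), $E$ is then bounded on $\{D\ge\delta\}$, and so is $\im k<M(E)$. Thus $D$ attains its maximum on a nonempty compact set. Choose a point $(k_1,z_1)$ of that set with the smallest $\im k$.

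Since $M(z_1)>0$, we have $z_1\notin S$, and so $\im k_1>0$. The eigenvalue $z_1$ is isolated and has finite multiplicity. It therefore lies on a Puiseux branch $k=k_1+\zeta^j$, $E=E(\zeta)$, analytic near $\zeta=0$ \cite{Kato}. Along this branch $D$ is harmonic in $\zeta$ and maximal at $0$, hence constant. The branch contains points with $\im k<\im k_1$. This contradiction proves (\ref{MleK}).

Now let $E(k)$ be an analytic branch near a real $k$, with $E(k)$ interior to $S$. As $\eta\downarrow0$,
\[
M\big(E(k+i\eta)\big)=\rho(E(k))\,|E'(k)|\,\eta+o(\eta).
\]
So (\ref{MleK}) gives $\rho(E)|E'|\le1$. Each analytic piece of $E_n$ is either constant or meets the edges of $S$ at finitely many points. The lemma follows by integration.
\end{pf}

\section{Evolution of the minibands with the minigaps}

The set $S$ of a general structure need not be the spectrum of any Hill operator. The next lemma allows it to be compared with one. Write $\ell_j=b_j-a_j$ and $Q_j=\kappa(b_j)-\kappa(a_j)$ for $j\le r$.

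\begin{lemma}\label{stretch}
Let $S$ and $\tilde S$ have the same gap widths in the same order.

(i) Suppose $\ell_j\le\tilde\ell_j$ for all $j$. If a translation by $\sigma$ carries a component of $S$, bounded or not, into the corresponding component of $\tilde S$, then $\tilde\rho(x+\sigma)\le\rho(x)$ inside that component. The inequality is strict unless $S=\tilde S$.

(ii) If $Q_j\le\tilde Q_j$ for all $j$, then $\ell_j\le\tilde\ell_j$ for all $j$.
\end{lemma}

\begin{pf}
(i) In the upper half-plane $M$ is positive, harmonic and $O(|E|^{1/2})$. It is thus the Poisson integral of its boundary values, and its normal derivative is
\begin{equation}\label{DN}
\Lambda M(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{M(t)-M(x)}{(t-x)^2}\,dt .
\end{equation}
This equals $\rho(x)$ inside $S$ and vanishes on $O=\mathbb R\setminus S$.

Let $T$ translate each component of $O$ onto the corresponding component of $\mathbb R\setminus\tilde S$. It is the identity on $(-\infty,0)$, and $|Tt-Tx|\ge|t-x|$. Define the continuous function $\hat M$ to be $\tilde M\circ T$ on $O$ and zero on $S$. For $x$ in a component $I$ of $O$, subtracting $\Lambda\tilde M(Tx)=0$ gives
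\[
\Lambda\hat M(x)=\int_{O\setminus I}\!\Big[\frac{\hat M(t)}{(t-x)^2}-\frac{\hat M(t)}{(Tt-Tx)^2}\Big]\frac{dt}{\pi}\ge0 .
\]
The difference $\hat M-M$ vanishes on $S$ and, by (K2), at $-\infty$. If it were positive somewhere, it would have a global maximum in $O$. At that point (\ref{DN}) would give $\Lambda(\hat M-M)<0$, a contradiction. Hence $\hat M\le M$.

For $x$ and $\sigma$ as in the statement, $|Tt-x-\sigma|\ge|t-x|$ for all $t\in O$. Therefore
\[
\pi\tilde\rho(x+\sigma)=\!\int_O\frac{\hat M(t)\,dt}{(Tt-x-\sigma)^2}
\le\!\int_O\frac{M(t)\,dt}{(t-x)^2}=\pi\rho(x).
\]
If $S\ne\tilde S$, the distance to the first or the last component of $O$ increases strictly, and the inequality is strict.

(ii) Let $S^\vee$ have the same gap widths and the lengths $\max(\ell_j,\tilde\ell_j)$. Its $j$th component is a translate of that of $S$ or of that of $\tilde S$. By (i), $Q_j^\vee\le\max(Q_j,\tilde Q_j)=\tilde Q_j$. The function
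\[
y\mapsto\kappa^\vee(a^\vee_{r+1}+y)-\tilde\kappa(\tilde a_{r+1}+y)
\]
is thus nonpositive at $y=0$. If $S^\vee\ne\tilde S$, it is strictly decreasing by (i). But it tends to $0$ as $y\to\infty$, by (K2). Hence $S^\vee=\tilde S$.
\end{pf}

The next lemma compares two Hill operators. It rests on the Lindel\"of principle for nested combs, a classical tool in this subject \cite{GT,KK}. A proof is included for completeness.

\begin{lemma}\label{slits}
Let $H^\circ$ be a finite-gap Hill operator of period $d$ with $g_l^\circ\ge G_l$ for all $l$. Then $v_n^\circ\le v_n^*$ on $(0,L)$ for every $n$, strictly unless $g^\circ=G$.
\end{lemma}

\begin{pf}
Consider two combs with finitely many slits at the points $lL$, of heights $h_l\le\tilde h_l$. Suppose that $I=\{l:h_l<\tilde h_l\}$ is not empty. Let $X$ be the union of the closures of the gaps of $\tilde S$ with index in $I$. The function $\varphi=\cE\circ\tilde\kappa$ maps the upper half-plane onto a proper subset of itself. It is real on $\mathbb R\setminus X$ and equals $z+\text{const}+O(1/z)$ at infinity. Its Herglotz representation gives
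\[
\varphi'(x)=1+\int_X\frac{d\nu(t)}{(t-x)^2}>1\qquad(x\in\mathbb R\setminus X),
\]
with $\nu$ a nonzero positive measure.

Since $\cE=\varphi\circ\tilde\cE$, it follows that $\tilde v_n<v_n$ on $(0,L)$ and that $\tilde g_l\le g_l$ for $l\notin I$. Also $\varphi$ sends the ends of each gap of $\tilde S$ to the ends of the corresponding, possibly closed, gap of $S$. Together with $\varphi(R)-\varphi(-R)=2R+o(1)$ as $R\to\infty$, this gives
\begin{equation}\label{sumgap}
\sum_{l\in I}(\tilde g_l-g_l)=\int_{\mathbb R\setminus X}(\varphi'-1)\,dx>0 .
\end{equation}

It remains to show that $h^\circ_l\ge h^*_l$ for all $l$. Put $\tilde h=\max(h^\circ,h^*)$ and suppose that $I=\{l:h^\circ_l<h^*_l\}$ is not empty. Comparing $h^\circ$ with $\tilde h$ in (\ref{sumgap}) gives $\sum_I\tilde g_l>\sum_IG_l$. On the other hand $\tilde h$ and $h^*$ agree on $I$, so $\tilde g_l\le G_l$ for $l\in I$. This is a contradiction.
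\end{pf}

The treatment of arbitrary temperature and doping uses one more property of the optimal bands.

\begin{lemma}\label{concave}
For a finite-gap Hill operator, each $v_n$ is concave on $[0,L]$.
\end{lemma}

\begin{pf}
On the comb let $Y(x,y)=\im\cE(x+iy)$ and $P=y\,\partial_yY-Y$. Since $Y$ is harmonic,
\[
\Delta P=2\,\partial_y^2Y=(2/y)\,\partial_yP .
\]
By (K2), $\partial_yY=\re\cE'>0$, so $P\ge-Y$. Also $Y\to0$ at every finite boundary point, and (K2) gives $P=O(|x+iy|^{-2})$ at infinity. A negative infimum of $P$ would thus be attained inside the comb, which the strong minimum principle forbids. Hence $P\ge0$.

For $(n-1)L<x<nL$, Taylor expansion gives $P=-\frac13\cE'''(x)y^3+O(y^5)$. Therefore $\cE'''(x)\le0$, that is, $v_n''\le0$.
\end{pf}

\section{Proof of the optimum}\label{s:proof}

\subsection{Miniband widths}

Shift the energy so that $\min E_1=0$. Fix $n$, and choose $N\ge n$ such that $G_l=0$ for $l>N$. Let $S$ be $[0,\infty)$ with the open minigaps of $H$ of index $l\le N$ removed. Let $H^\circ$ be a Hill operator of period $d$ with $g^\circ_l=g_l$ for $l\le N$ and $g_l^\circ=0$ for $l>N$, whose spectrum $S^\circ$ starts at $0$.

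Two points of the Brillouin zone are at most $L$ apart. By Lemma~\ref{speed}, the image of each miniband under $\kappa$ therefore has length at most $L$. If the $j$th bounded component of $S$ consists of $\nu_j$ minibands, then $Q_j\le\nu_jL=Q_j^\circ$ by (K4). Lemma~\ref{stretch}(ii) gives $\ell_j\le\ell_j^\circ$ for all $j$.

Consider the component of $S$ that contains miniband $n$. The translations that carry it into the corresponding component of $S^\circ$ form an interval $[\sigma_0,\sigma_1]$, with $\sigma_1=\infty$ for the unbounded component. For such $\sigma$ and every miniband $l$ of this component, Lemmas~\ref{speed} and \ref{stretch}(i) show that
\begin{equation}\label{lip}
k\mapsto\kappa^\circ\big(E_l(k)+\sigma\big)\quad\text{is $1$-Lipschitz.}
\end{equation}
So each translated miniband has an image of length at most $L$ under $\kappa^\circ$, whereas each band of $H^\circ$ has an image of length exactly $L$.

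At $\sigma=\sigma_0$ the lower ends of the two components coincide. The minibands of the component with $l<n$ cover the interval from its lower end to $\min E_n$. Adding the lengths of their images gives the first inequality below. The second follows in the same way from the upper end, and is trivial if $\sigma_1=\infty$:
\begin{align*}
\sigma_-&:=\min E_n^\circ-\min E_n\ \ge\sigma_0,\\
\sigma_+&:=\max E_n^\circ-\max E_n\le\sigma_1 .
\end{align*}

Suppose that $\sigma_+<\sigma_-$. Then $\sigma=\max(\sigma_0,\sigma_+)$ lies in both $[\sigma_0,\sigma_1]$ and $[\sigma_+,\sigma_-]$. Miniband $n$ translated by $\sigma$ strictly contains band $n$ of $H^\circ$. Its image is then longer than $L$, contrary to (\ref{lip}). Hence $\sigma_-\le\sigma_+$, which means $W_n\le W_n^\circ$. Lemma~\ref{slits} gives $W_n^\circ\le W_n^*$.

Suppose now that $W_n=W_n^*$. Then $W_n^\circ=W_n^*$, so $g^\circ=G$ by Lemma~\ref{slits}. Also translation by $\sigma_-$ carries miniband $n$ onto band $n$ of $H^\circ$. If $S\ne S^\circ$, the strict form of Lemma~\ref{stretch}(i) would give $\int\rho>L$ over miniband $n$, contrary to Lemma~\ref{speed}. So $S=S^\circ$. Since $N$ can be taken arbitrarily large, (a) is proved.

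\subsection{Velocities}

Put $\bar s=W_n^\circ-W_n$. Since $[\sigma_-,\sigma_+]\subset[\sigma_0,\sigma_1]$, Eq.~(\ref{lip}) shows that
\[
\theta_s(k)=(\eps_n^\circ)^{-1}\big(E_n(k)-\min E_n+s\big)\in[0,L]
\]
is $1$-Lipschitz for every $s\in[0,\bar s]$. Consequently, wherever $E_n'$ exists,
\begin{equation}\label{slide}
|E_n'(k)|\le v_n^\circ\big(\theta_s(k)\big)\qquad\text{for all }s\in[0,\bar s].
\end{equation}
Note that $\theta_0=0$ at a minimum of $E_n$ and $\theta_{\bar s}=L$ at a maximum.

To prove (b), suppose that $Z=\{k:|E_n'(k)|>u\}$ is not empty. By Lemma~\ref{concave}, $\{v_n^\circ>u\}$ is an interval, with ends $t_1<t_2$. By (\ref{slide}), $\theta_0\ge t_1$ and $\theta_{\bar s}\le t_2$ on $Z$. On the open arc of radius $t_1$ around a minimum, $\theta_0<t_1$. On the open arc of radius $L-t_2$ around a maximum, $\theta_{\bar s}>t_2$. The energies on the first arc thus lie below those on $Z$, and the energies on the second lie above. The three sets are therefore disjoint, and
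\[
|Z|\le2L-2t_1-2(L-t_2)=2(t_2-t_1).
\]
Since $v_n^*\ge v_n^\circ>u$ on $(t_1,t_2)$, this proves (b).

To prove (c), let $k=k_0+t$ with $0<t<L$. This point is at distance $t$ from a minimum and $L-t$ from a maximum. Hence $\theta_0(k)\le t\le\theta_{\bar s}(k)$, and by continuity $\theta_s(k)=t$ for some $s$. Then (\ref{slide}) and Lemma~\ref{slits} give $v_n(t)\le v_n^\circ(t)\le v_n^*(t)$.

\subsection{Critical current}

Drop the index $n$, and measure wave vectors and chemical potentials from the bottom of the miniband. The even and odd parts of (\ref{boltz}) are
\begin{equation}\label{evenodd}
\gamma f_{\rm o}'=f_0-f_{\rm e},\qquad\gamma f_{\rm e}'=-f_{\rm o},
\end{equation}
with $f_{\rm o}(0)=f_{\rm o}(L)=0$.

We use twice the following fact. If $y$ is continuous on $[0,L]$, nonnegative at both ends, and $y-\gamma^2y''\ge0$ as a distribution, then $y\ge0$. Indeed, on a maximal interval where $y<0$ it would be concave with zero end values, which is impossible.

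By (\ref{evenodd}), $f_{\rm o}-\gamma^2f_{\rm o}''=-\gamma f_0'\ge0$ on $(0,L)$. Hence $f_{\rm o}\ge0$. Next let $w$ solve
\[
w-\gamma^2w''=v^*,\qquad w(0)=w(L)=0 .
\]
The function $y=v^*-w=-\gamma^2w''$ is nonnegative at both ends, and $y-\gamma^2y''=-\gamma^2{v^*}''\ge0$ by Lemma~\ref{concave}. Hence $y\ge0$, and $w'$ is nonincreasing.

Part (c), integration by parts and (\ref{evenodd}) now give
\begin{align}
\pi J&=\int_0^Lvf_{\rm o}\,dt\le\int_0^Lv^*f_{\rm o}\,dt\nonumber\\
&=\int_0^L\big(wf_{\rm o}+\gamma^2w'f_{\rm o}'\big)dt=\gamma\int_0^Lw'f_0\,dt .
\end{align}
For $H^*$ the same computation holds with equality, so $\pi J^*=\gamma\int_0^Lw'f_0^*\,dt$.

By (c), the difference $(\eps^*-\mu^*)-(\eps-\mu)$ is nondecreasing on $[0,L]$. Since $\Phi$ is nonincreasing, there is a $t_0\in[0,L]$ with $f_0^*\ge f_0$ for $t<t_0$ and $f_0^*\le f_0$ for $t>t_0$. The populations are equal, so $\int_0^L(f_0^*-f_0)\,dt=0$. Therefore
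\[
J^*-J\ge\frac\gamma\pi\int_0^L\big(w'(t)-w'(t_0)\big)(f_0^*-f_0)\,dt\ge0,
\]
because the two factors have the same sign. This proves (d) and completes the proof of Theorem~\ref{main}. \hfill$\square$

\section{Approaching the optimum with the atomic saw}\label{s:saw}

The bounds cannot be lowered by restricting to samples structured by slip alone. Model the uncut $\delta$-doped superlattice by the potential $\lambda^2U(\lambda z)$, where $U$ is continuous, nonconstant and of period $1$. Take wave functions of period $1/\lambda$ in $z$. Let $\chi>0$ be the normalized periodic ground state of $H_\perp=-d^2/d\zeta^2+U(\zeta)$, and add a constant to $U$ so that its energy is zero. Then $C=\int_0^1\chi'^2d\zeta>0$.

Assume that some $G_l$ is positive, and normalize $\min V^*=0$. Define
\begin{equation}\label{profile}
s(x)=\int_0^x\!\sqrt{\frac{V^*(t)}{C}}\,dt,\quad
s_p(x)=\frac{s(d)}{p}\Big\lfloor\frac{p\,s(x)}{s(d)}\Big\rfloor .
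\end{equation}
The Hamiltonian
\begin{equation}
H_{\lambda,p}=-\partial_x^2-\partial_z^2+\lambda^2U\big(\lambda z-s_p(x)\big)
\end{equation}
is a structure of period $d$. It describes the superlattice cut by $p$ planes per period, all with the same slip, placed with density proportional to $\sqrt{V^*}$. For one prescribed minigap, the first, this density is proportional to $|\mathrm{sn}(\alpha x|m)|$. That shear acts as an effective potential is known from the theory of waveguides \cite{BAK}.

\begin{theorem}\label{saw}
Let $p\to\infty$ and then $\lambda\to\infty$. For every $n$, the band function $E_n$ of $H_{\lambda,p}$ tends to $E_n^*$ uniformly in $k$. Hence $g_n\to G_n$ and $W_n\to W_n^*$. For continuous $\Phi$ and fixed $\mu$, the population and $J_n(\gamma)$ tend to those of $H^*$.
\end{theorem}

\begin{pf}
At fixed $\lambda$, the potential converges uniformly to $\lambda^2U(\lambda z-s(x))$ as $p\to\infty$, and its symmetry translation does not depend on $p$. So $s_p$ may be replaced by $s$. In the variables $x$ and $\zeta=\lambda z-s(x)$, the Bloch form on the torus is
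\[
\big\|(-i\partial_x+k+is'\partial_\zeta)u\big\|^2+\lambda^2\langle u,H_\perp u\rangle .
\]
It increases with $\lambda$. For $u=\phi(x)\chi(\zeta)$ the cross term vanishes, because $\int\chi\chi'=0$. The form then equals
\[
\int_0^d\Big(|(-i\partial_x+k)\phi|^2+Cs'^2|\phi|^2\Big)dx,
\]
which is the form of $H^*(k)$. The min--max principle gives $E_n(k)\le E_n^*(k)$.

As $\lambda\to\infty$, the first $n$ orthonormal eigenfunctions $u_j$ stay bounded in the Sobolev space $H^1$ and satisfy $\langle u_j,H_\perp u_j\rangle=O(\lambda^{-2})$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to orthonormal functions $\phi_j\chi$. Lower semicontinuity of the first term on their span gives $E_n^*(k)\le\lim E_n(k)$. By Dini's theorem the convergence is uniform in $k$.

The last claim follows from $J_n=\oint E_n(f-f_0)\,dk/(2\pi\gamma)$, since $f_0$ and $f$ converge uniformly.
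\end{pf}

A single cut per period, normal to the layers, cannot replace this graded slip when large minigaps are required. In that case $H\ge0$, and the trial functions $\sin(jLx)\chi$, $j=1,2$, between two cuts give $E_2\le4L^2$. Hence $W_1+g_1\le4\pi^2/d^2$, whatever the slip and the profile $U$.

\section{Conclusion}

Once the period and the minigaps needed for NDR are fixed, the finite-gap potential has the widest and fastest minibands. No doping profile, slip pattern or coupling between subbands does better. It also gives the highest current--field curve among single-valley minibands, and a graded atomic saw approaches it. Equation~(\ref{agmeq}) provides a direct test of how far a given sample is from the best possible width.

The bounds on widths and on the distribution of speeds hold without any assumption on band shape. Theorem~\ref{main}(d) is a statement about the semiclassical model (\ref{boltz}), in which interminiband tunnelling enters only through the choice of the $G_l$. For minibands with several valleys it remains open, and Corollary~\ref{anyf} is the bound proved here. Theorem~\ref{saw} is a continuum limit with a rigidly displaced potential, and it does not account for the finite size of the Burgers vector.

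\end{document}
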